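\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Defn}[1]{\textbf{#1}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Sl}{\mathrm{S}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\Lk}{lk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cf}{cf}

\title{Toric chordality via overlapping symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A multilinear form that is symmetric in each of two overlapping blocks of
arguments is symmetric in their union. We use this fact to give simpler proofs
of the main theorem of Adiprasito's theory of toric chordality and of its
hardest application.
\begin{compactitem}[$\circ$]
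\item The higher Dirac propagation principle follows from one explicit formula,
valid over every field and for arbitrary vertex coordinates.
\item The balanced generalized lower bound inequality, and the decomposition
into crosspolytopes that Klee and Novik conjectured for the case of equality,
follow from textbook Stanley--Reisner theory and linear algebra. The proof
covers all balanced homology spheres over $\F$.
\end{compactitem}
\end{abstract}

\maketitle

\section*{Introduction}

Chordality is a condition on the cycles of a graph, yet it controls the
homology of the clique complex in all higher dimensions. Adiprasito \cite{Adi}
found a higher-dimensional condition that behaves in the same way. It is called
toric chordality, and it concerns the action of a linear form on stress spaces.
His main theorem, the propagation principle, says that the condition passes
from one degree to the next unless a missing face intervenes. He proves it by
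constructing preimages of a stress in the open stars of the vertices, by means
of two cone lemmas, and then patching them together.

The hardest application in \cite{Adi} is to a conjecture of Klee and Novik
\cite{KN}: for a balanced simplicial $d$-polytope the numbers
$h_i/\binom di$ increase weakly up to the middle, and an equality forces a
decomposition into crosspolytopes without small interior faces.
Juhnke-Kubitzke and Murai \cite{JM} proved the inequalities. The treatment of
equality in \cite{Adi}, the only general one we know of, uses the hard
Lefschetz theorem, shellings, partition of unity, a Mayer--Vietoris double
complex and a second, balanced propagation theorem. This suggests two tasks:
\begin{compactenum}[\rm (A)]
\item to write down the propagated stress directly, and
\item to find the crosspolytopes directly.
\end{compactenum}

We do both by viewing a stress as a symmetric multilinear form. Task (A) is
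completed in Section~\ref{sec:prop}, which needs only the definitions. Task (B)
takes the remaining sections. There the same device gives a commutative
multiplication of stresses. Its idempotents split cycles into suspensions, and
the crosspolytopes then appear as common eigenvectors. The only
Stanley--Reisner theory we assume is the four textbook facts listed in
Section~\ref{sec:rem}. We do not revisit the quantitative results of \cite{Adi}.

Several of the ideas are borrowed. The algebra behind propagation is classical.
Its close relatives are the Bayer--Stillman criterion \cite{BS}, Green's
crystallization principle \cite{Green}, which Murai and Nevo \cite{MN} used for
the generalized lower bound theorem, and the proof of the Curto--Fialkow flat
extension theorem by commuting operators \cite{LM}. In place of the hard
Lefschetz theorem we use the anisotropy method of Papadakis and Petrotou
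\cite{PP}, which Oba \cite{Oba} adapted to balanced complexes; we prove the case
we need. Our multiplication is modeled on Harrison's center of a form
\cite{Har,Kle}, and the eigenvector argument is Jennrich's method for
decomposing a tensor, see \cite{LRA}. From \cite{Adi} we keep the plan of
working with $2k-1$ colors, splitting along intersections of two links, and
closing up the final ball with a cone.

\section{Reminder: stresses, cycles and colors}\label{sec:rem}

Let $K$ be a field, let $Y$ be a simplicial complex on a finite ground set $V$,
and put $R=K[x_v:v\in V]$ and $x_\sigma=\prod_{v\in\sigma}x_v$. A
\Defn{missing face} is a minimal subset of $V$ that is not in $Y$. The
monomials of the missing faces generate an ideal $I_Y$, and $K[Y]=R/I_Y$. The
\Defn{$k$-clique complex} $\Cl_kY$ consists of the sets all of whose subsets
with at most $k$ elements lie in $Y$.

For a sequence $\Theta$ of linear forms, set
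\[A(Y;\Theta)=K[Y]/(\Theta),\qquad \Sl_i(Y;\Theta)=A_i(Y;\Theta)^*.\]
The elements of $\Sl_i$ are the \Defn{$i$-stresses}. We regard them as
functionals on $R_i$, so that a stress of a subcomplex is a stress of $Y$. A
linear form $\omega$ acts on stresses by the transpose of multiplication. Over
$\mathbb R$, pairing polynomials with differential operators identifies these
spaces and this action with those of \cite{Adi}; the columns of the coefficient
matrix of $\Theta$ are the vertex coordinates. The rest of this section is not
needed before Section~\ref{sec:ineq}.

Suppose that $\dim Y=n-1$ and that $\Theta$ is \Defn{proper}: it has length
$n$, and the columns belonging to any face are linearly independent. Call $Y$
\Defn{Cohen--Macaulay} if the link of every face $\sigma$, including
$\varnothing$, has reduced homology over $K$ only in dimension $n-1-|\sigma|$.
Call it a \Defn{homology sphere} if moreover this homology is always
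one-dimensional. Call it \Defn{balanced} if $V$ is divided into color classes
$V_1,\dots,V_n$, each meeting every face at most once. In that case $Y_S$
denotes the restriction to $V_S=\bigcup_{c\in S}V_c$. With $A=A(Y;\Theta)$, we
use the following facts \cite[Chapters II and III]{Sta}.
\begin{compactenum}[\rm (F1)]
\item The monomials $x_\sigma$, $\sigma\in Y$, span $A$.
\item $Y$ is Cohen--Macaulay if and only if $K[Y]$ is free over $K[\Theta]$. In
that case $\dim A_i=h_i(Y)$, these numbers add up to the number of facets, and
$Y$ is pure and connected through its ridges (faces of codimension one).
\item If $Y$ is a homology sphere, then $\dim A_n=1$ and the pairings
$A_i\times A_{n-i}\to A_n$ are perfect.
\item If $Y$ is balanced and Cohen--Macaulay, then so is every $Y_S$.
\end{compactenum}

\subsection*{Cycles}
Let $K$ have characteristic $2$. We write chains as squarefree polynomials. The
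boundary map is then $\sum_v\partial_v$, where
$\partial_v=\partial/\partial x_v$. Put
$\partial_\sigma=\prod_{v\in\sigma}\partial_v$, and let $[Y]$ be the sum of the
$x_\sigma$ over all facets. Writing $\det(\sigma)$ for the maximal minors of
$\Theta$, we attach to an $n$-stress $\nu$ of $Y$ the chain
\[z(\nu)=\sum_{|\sigma|=n}\det(\sigma)\,\nu(x_\sigma)\,x_\sigma .\]
It is a cycle of $Y$. Indeed, for $|\tau|=n-1$, Laplace expansion puts
$\sum_{v\notin\tau}\det(\tau\cup v)x_v$ in the span of $\Theta$, so
$\sum_{v\notin\tau}\det(\tau\cup v)\nu(x_\tau x_v)=0$.

\subsection*{Colors}
Let $Y$ be balanced with color set $[d]=\{1,\dots,d\}$. Denote by $Z_S(Y)$ the
space of cycles made of faces whose color set is exactly $S$. The forms
$\theta_c=\sum_{v\in V_c}x_v$ make up a proper sequence $\theta$, and
$x_v^2=x_v\theta_c$ in $K[Y]$ for $v\in V_c$. Hence $A(Y;\theta)$ is the direct
sum of pieces $A_S$, $S\subseteq[d]$, where $A_S$ is spanned by the faces with
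color set $S$. A functional on these faces respects the relations
$\theta_cx_\tau$ exactly when its values are the coefficients of a cycle. So
\begin{equation}\label{eq:dual}
A_S^*=Z_S(Y),\quad\text{and }\partial_v\text{ is the transpose of
multiplication by }x_v.
\end{equation}
For a balanced homology sphere $\Delta$, put $h_S=\dim Z_S(\Delta)$. Then
(F2)--(F4) give
\begin{gather}
h_i(\Delta_T)=\sum_{S\subseteq T,\ |S|=i}h_S,\qquad
h_S=h_{[d]\setminus S},\label{eq:flag}\\
Z_S(\Delta)=\operatorname{span}\{\partial_\sigma[\Delta]:\ \sigma\in\Delta
\text{ has color set }[d]\setminus S\}.\label{eq:span}
\end{gather}

\section{Overlapping symmetries and the propagation principle}\label{sec:prop}

In this section the field, the complex $\Delta$ and the linear forms
$\Theta,\omega$ are arbitrary. Following \cite{Adi}, we call $\Delta$
\Defn{toric $k$-chordal} if $\omega:\Sl_{k+1}\to\Sl_k$ is surjective and
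$\omega:\Sl_k\to\Sl_{k-1}$ is injective. The main theorem of \cite[\S4]{Adi} is
the case of real, proper coordinates in the following statement.

\begin{thm}[Propagation principle]\label{thm:prop}
Let $k\ge0$. If $\Delta$ is toric $k$-chordal and has no missing face of
dimension $k+1$, then it is toric $(k+1)$-chordal.
\end{thm}

We construct stresses with the following lemma.

\begin{lem}[Overlap lemma]\label{lem:overlap}
Let $p\le n<2p$, and let $A=R/J$ for a homogeneous ideal with
$J_n=J_pR_{n-p}$. Let $\phi$ be a multilinear form on $A_p\times R_1^{n-p}$.
If the expression
\[\phi(y_1\cdots y_p,\,y_{p+1},\dots,y_n),\qquad y_i\in R_1,\]
is symmetric in the last $p$ of the $y_i$, then it is a linear function of the
product $y_1\cdots y_n\in A_n$.
\end{lem}

\begin{proof}
Any two adjacent positions lie among the first $p$ or among the last $p$. So
the expression is symmetric in all the $y_i$ and defines a functional on $R_n$.
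This functional vanishes on $J_pR_{n-p}=J_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:prop}}]
Let $J=I_\Delta+(\Theta)$ and $A=R/J$. The hypotheses say that
$A_k=\omega A_{k-1}$, that $\omega$ is injective on $A_k$, and that
$J_{k+2}=J_{k+1}R_1$. If $k=0$ then $A=0$, so let $k\ge1$. Multiplying the
first hypothesis by $A_1$ gives $A_{k+1}=\omega A_k$. This is the required
injectivity on $\Sl_{k+1}$, and it provides an inverse
$\omega^{-1}:A_{k+1}\to A_k$.

Given $\gamma\in\Sl_{k+1}$, define
\[\widetilde\gamma(y_1\cdots y_{k+2})
=\gamma\bigl(\omega^{-1}(y_1\cdots y_{k+1})\cdot y_{k+2}\bigr).\]
To see that this is well defined, write $y_2\cdots y_{k+1}=\omega g$ with
$g\in A_{k-1}$. The right-hand side equals
\[\gamma(y_1\,g\,y_{k+2})
=\gamma\bigl(y_1\cdot\omega^{-1}(y_2\cdots y_{k+2})\bigr),\]
which is symmetric in $y_2,\dots,y_{k+2}$. By Lemma~\ref{lem:overlap},
$\widetilde\gamma$ is a $(k+2)$-stress. Taking $y_{k+2}=\omega$ shows that
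$\omega\widetilde\gamma=\gamma$.
\end{proof}

\section{The balanced lower bound inequality via anisotropy}\label{sec:ineq}

From now on $\Delta$ is a balanced homology $(d-1)$-sphere over $\F$, for
instance the boundary of a balanced simplicial $d$-polytope. We fix
$1\le k\le d/2$ and put $n=2k-1$. The field $K$ is obtained from $\F$ by
adjoining independent indeterminates $a_{iv}$, $\lambda_v$ and $t_\rho$, for
$0\le i\le n$, $v\in V$ and $\rho\subseteq V$.

\begin{thm}[cf.\ \cite{JM,Oba}]\label{thm:ineq}
We have
\begin{equation}\label{eq:glb}
h_{k-1}(\Delta)\Big/\binom d{k-1}\ \le\ h_k(\Delta)\Big/\binom dk.
\end{equation}
Equality holds if and only if $h_{k-1}(\Delta_T)=h_k(\Delta_T)$ for every set
$T$ of $n$ colors.
\end{thm}

Fix such a set $T$, and regard subcomplexes of $\Delta_T$ as complexes on the
ground set $V_T$. Put
\[\vartheta_i=\sum_{v\in V_T}a_{iv}x_v,\qquad
\Theta=(\vartheta_1,\dots,\vartheta_n),\qquad \omega=\vartheta_0,\qquad
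B=A(\Delta_T;\Theta).\]
Together with the $\theta_c$, $c\notin T$, the sequence $\Theta$ is proper for
$\Delta$. Let $\widetilde A$ be the resulting quotient of $K[\Delta]$, and let
$\vol$ be a nonzero functional on $\widetilde A_d$. The cycle $z(\vol)$ is
nonzero by (F1), so we may scale it to be $[\Delta]$.

Let $\rho$ range over the sets that consist of one vertex of each color outside
$T$. For polynomials $f$ of degree $n$ in the variables of $V_T$, put
\[\mu_\rho(f)=\vol(x_\rho f),\qquad \mu=\sum_\rho t_\rho\mu_\rho .\]
If $\rho\notin\Delta$ then $\mu_\rho=0$. Otherwise $\mu_\rho$ is an $n$-stress
of the link $\Lk_\rho\Delta\subseteq\Delta_T$, and
$\mu_\rho(x_\sigma)=1/\det(\sigma)$ for the facets $\sigma$ of this link. In
particular $z(\mu_\rho)=\partial_\rho[\Delta]$.

\begin{lem}[Anisotropy]\label{lem:aniso}
For every nonzero $b\in B_{k-1}$ we have $\mu(\omega b^2)\ne0$.
\end{lem}

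This is a variant of the results of \cite{PP,Oba}. Formula~\eqref{eq:PR} below
is the Parseval--Rayleigh identity, see \cite{APPS,AKOPP}. As in \cite{Katz},
we prove it by checking the properties that determine the volume map.

\begin{proof}
Represent $b$ by a polynomial in the variables of $V_T$. The letter $m$ denotes
monomials in these variables, and $\cf_m(f)$ is the coefficient of $m$ in $f$.

First, some $\mu_\rho(mb)$ is nonzero. Indeed, $B$ is a quotient of
$\widetilde A$, so $b\neq0$ in $\widetilde A$, and (F3) gives a monomial $u$
with $\vol(ub)\ne0$. The ring $\widetilde A$ is graded by the degree in each
color outside $T$, and on $\widetilde A_d$ these degrees equal one by (F1).
Hence $u$ has the form $x_\rho m$.

Now fix $\rho\in\Delta$. Define a $K$-linear functional $\psi$ in degree $2n$
by $\psi(m^2)=\mu_\rho(m)^2$, and by $\psi=0$ on monomials that are not
squares. Since squaring is additive, homogeneous $f,g$ with $\deg fg^2=2n$
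satisfy
\begin{equation}\label{eq:psi}
\psi(fg^2)=\sum_m\cf_{m^2}(f)\,\mu_\rho(mg)^2 .
\end{equation}
We claim that, for $f$ of degree $n$,
\begin{equation}\label{eq:PR}
\mu_\rho(f)=\psi(\vartheta_1\cdots\vartheta_nf).
\end{equation}
The right-hand side vanishes on multiples of $\vartheta_i$, by \eqref{eq:psi}
with $g=\vartheta_i$. It also vanishes on monomials whose support is not in
$\Lk_\rho\Delta$. So both sides are stresses of this link, and by (F1) it is
enough to compare them on a facet $\sigma$. The only monomial of degree $n$
whose product with $x_\sigma$ is a square is $x_\sigma$. Its coefficient in
$\vartheta_1\cdots\vartheta_n$ is $\det(\sigma)$, as the characteristic is $2$.
The right-hand side is therefore
$\det(\sigma)\det(\sigma)^{-2}=\mu_\rho(x_\sigma)$, which proves the claim.

Combining \eqref{eq:PR} and \eqref{eq:psi}, and summing over $\rho$, we obtain
\[\mu(\omega b^2)=\sum_\rho\ \sum_{\deg m=k}
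t_\rho\cf_{m^2}(\vartheta_0\vartheta_1\cdots\vartheta_n)\ \mu_\rho(mb)^2 .\]
Each factor $t_\rho\cf_{m^2}(\vartheta_0\cdots\vartheta_n)$ is a nonempty sum
of distinct products $t_\rho a_{0v_0}\cdots a_{nv_n}$, and such a product
determines $\rho$ and $m$. Squarefree products of the indeterminates are
linearly independent over the subfield of squares of $K$. As some
$\mu_\rho(mb)$ is nonzero, so is the sum.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ineq}}]
By the lemma, $\omega:B_{k-1}\to B_k$ is injective, so
$h_{k-1}(\Delta_T)\le h_k(\Delta_T)$. Now average over $T$, as in
\cite{GKN,JM}. By \eqref{eq:flag}, the mean of $h_i(\Delta_T)/\binom ni$ is
$h_i(\Delta)/\binom di$. Since $\binom n{k-1}=\binom nk$, both assertions
follow.
\end{proof}

\section{Interlude: multiplying stresses}\label{sec:mult}

Assume that $k\ge2$ and that equality holds in \eqref{eq:glb}. Let
$X=\Cl_k\Delta$. This complex contains $\Delta$ and has the same faces with at
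most $k$ vertices. In particular it is balanced, with the same coloring. We
abbreviate $Z_S=Z_S(X)$, $S+c=S\cup\{c\}$ and $S-c=S\setminus\{c\}$. For
$|S|\le k$ we have $Z_S=Z_S(\Delta)$.

\begin{prp}[Suspensions]\label{prp:susp}
Let $|S|\le k$ and $c\notin S$. Then $Z_S$ is spanned by cycles $z$ such that
$(x_v+x_w)z\in Z_{S+c}$ for some distinct $v,w\in V_c$.
\end{prp}

Fix a set $T$ of $n$ colors, and keep the notation of Section~\ref{sec:ineq}.
Let $E=\Sl_n(X_T;\Theta)$. For a vertex $v\notin V_T$, let $E_v\subseteq E$ be
the space of $n$-stresses of $(\Lk_vX)_T$.

\begin{lem}\label{lem:algebra}
There is a multiplication on $E$ that makes it a finite product of fields and
makes every $E_v$ an ideal.
\end{lem}

\begin{proof}
The ring $A(X_T;\Theta)$ agrees with $B$ in degrees at most $k$, and its
relations are generated in these degrees. By Theorem~\ref{thm:ineq} we have
$\dim B_{k-1}=\dim B_k$, so by Lemma~\ref{lem:aniso} the stress $\mu$ pairs
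these two spaces perfectly. Each $\nu\in E$ therefore defines an endomorphism
$\pi_\nu$ of $B_{k-1}$ by
\[\nu(fb)=\mu(f\cdot\pi_\nu b)\qquad(f\in B_k,\ b\in B_{k-1}).\]
The map $\nu\mapsto\pi_\nu$ is linear and injective, and $\pi_\mu$ is the
identity.

For $\nu,\eta\in E$, for $a,b\in B_{k-1}$ and for a linear form $y$, put
\begin{equation}\label{eq:star}
(\nu\star\eta)(ayb)=\mu(\pi_\nu a\cdot y\cdot\pi_\eta b)
=\nu(ay\cdot\pi_\eta b)=\eta(\pi_\nu a\cdot yb).
\end{equation}
Take $a$ and $b$ to be products of linear forms. The third expression depends
on the first $k$ factors only through $ay\in B_k$, and the fourth is symmetric
in the last $k$ factors. By Lemma~\ref{lem:overlap}, $\nu\star\eta$ is a
well-defined element of $E$.

Exchanging $a$ and $b$ shows that $\star$ is commutative. The third expression
shows that $\pi_{\nu\star\eta}=\pi_\nu\pi_\eta$, so $\star$ is associative with
unit $\mu$. If $\nu\star\nu=0$, then $\mu(\omega(\pi_\nu b)^2)=0$ for all $b$,
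and Lemma~\ref{lem:aniso} gives $\nu=0$. Thus $E$ is a finite-dimensional
commutative algebra without nilpotents, that is, a product of fields.

Finally, let $\nu\in E_v$, and let $\sigma$ be a missing face of $(\Lk_vX)_T$.
Then $|\sigma|\le k$ by the definition of $X$. So every monomial of degree $n$
divisible by $x_\sigma$ can be written as $ayb$ with $x_\sigma$ dividing $ay$.
The third expression in \eqref{eq:star} vanishes on it. Hence
$\nu\star\eta\in E_v$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prp:susp}}]
As $k\le n<d$, we can choose $T\supseteq S$ with $c\notin T$. Consider a face
$\rho=\tau\cup v$ of $\Delta$ with color set $[d]\setminus T$, where $v$ is its
vertex of color $c$ and $v\notin\tau$. We have $\mu_{\tau\cup w}\in E_w$ for all
$w\in V_c$, and $\sum_{w\in V_c}\mu_{\tau\cup w}=0$ because $\theta_c=0$ in
$\widetilde A$. Let $e$ be the idempotent that generates $E_v$. Then
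\[\mu_\rho=e\star\mu_\rho=\sum_{w\ne v}e\star\mu_{\tau\cup w},\qquad
e\star\mu_{\tau\cup w}\in E_v\cap E_w .\]
Passing to cycles gives $\partial_\rho[\Delta]=\sum_{w\ne v}z_w$, where $z_w$
is a cycle with color set $T$ in both $\Lk_vX$ and $\Lk_wX$. So
$(x_v+x_w)z_w\in Z_{T+c}$. Now apply $\partial_\sigma$ for the faces $\sigma$
with color set $T\setminus S$. The cycles
$\partial_\sigma\partial_\rho[\Delta]$ span $Z_S$ by \eqref{eq:span}, and
$(x_v+x_w)\partial_\sigma z_w\in Z_{S+c}$.
\end{proof}

\section{Crosspolytopes and the case of equality}

By a \Defn{crosspolytope on $S$} we mean a join $C$ of two-point sets
$\{v_c,w_c\}\subseteq V_c$, one for each $c\in S$. It is the boundary complex
of an $|S|$-dimensional crosspolytope, and
$[C]=\prod_{c\in S}(x_{v_c}+x_{w_c})$.

\begin{thm}\label{thm:eq}
Suppose that equality holds in \eqref{eq:glb}. Then there are crosspolytopes
$C_1,\dots,C_N$ on $[d]$ such that, with new vertices $o_j$ of color $d+1$, the
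complex $\mathcal T=\bigcup_{j=1}^No_j*C_j$ has the following properties.
\begin{compactenum}[\rm (A)]
\item It is a homology $d$-ball with boundary $\Delta$, over $\F$ and over
$\mathbb Q$.
\item Its faces of dimension at most $d-k$ with colors in $[d]$ lie in $\Delta$.
\item Each vertex of color $d+1$ has a crosspolytope as its link.
\end{compactenum}
\end{thm}

Here (A) means that $\Delta\subseteq\mathcal T$, that the link of a face
$\sigma$ is acyclic if $\sigma\in\Delta$, and that otherwise it has the
homology of a $(d-|\sigma|)$-sphere. Regarding each cone as a single cell gives
the decomposition conjectured by Klee and Novik, who proved the converse
implication \cite[Theorem 5.8]{KN}. By Theorem~\ref{thm:ineq}, for polytopes
the hypothesis is that of \cite[\S9]{Adi}.

If $k=1$, the hypothesis says that $\Delta$ has $2d$ vertices. Every color
occurs at least twice, since each ridge lies in two facets. So $[\Delta]$ is a
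nonzero top cycle of a crosspolytope, $\Delta$ is that crosspolytope, and we
take $N=1$. From now on $k\ge2$, and we use the notation of
Section~\ref{sec:mult}. Let $C_1,\dots,C_N$ be \emph{all} the crosspolytopes on
$[d]$ that are contained in $X$.

\begin{lem}\label{lem:basis}
The cycles $[(C_1)_S],\dots,[(C_N)_S]$ span $Z_S$ for every $S\subseteq[d]$.
They form a basis if $|S|\ge k-1$.
\end{lem}

\begin{proof}
Consider the commuting operators
\[\ell_c=\sum_{v\in V_c}\lambda_v\partial_v,\qquad
\ell_c'=\sum_{v\in V_c}\lambda_v^2\partial_v .\]
For $c\notin S$ they map $Z_{S+c}$ to $Z_S$. For distinct $v,w\in V_c$, they
send $(x_v+x_w)z$ to $(\lambda_v+\lambda_w)z$ and to
$(\lambda_v+\lambda_w)^2z$, respectively.

\smallskip
\textbf{Ranks.} We claim that
\begin{equation}\label{eq:rank}
\ell_c:Z_{S+c}\to Z_S\ \text{ is surjective for }|S|\le k
\text{ and injective for }|S|\ge k-1.
\end{equation}
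Surjectivity follows from Proposition~\ref{prp:susp}. Equality in
\eqref{eq:glb} gives
\[\sum_{|S|=k-1}\ \sum_{c\notin S}(h_{S+c}-h_S)
=k\,h_k(\Delta)-(d-k+1)\,h_{k-1}(\Delta)=0,\]
so for $|S|=k-1$ the surjections are bijections. If $S$ is larger, a nonzero
$z\in Z_{S+c}$ has a nonzero derivative $\partial_\sigma z\in Z_{U+c}$ with
$U\subseteq S$ and $|U|=k-1$. Then
$\partial_\sigma\ell_cz=\ell_c\partial_\sigma z\ne0$.

\smallskip
\textbf{Eigenvectors.} Let $|S|\in\{k,k+1\}$ and $c\in S$. By \eqref{eq:rank},
$D_c=\ell_c^{-1}\ell_c'$ is an endomorphism of $Z_S$. By \eqref{eq:rank} and
Proposition~\ref{prp:susp}, $Z_S$ is the sum, over the pairs
$\{v,w\}\subseteq V_c$, of the subspaces of cycles divisible by $x_v+x_w$. On
these subspaces $D_c$ acts by the distinct scalars $\lambda_v+\lambda_w$. So
$D_c$ is diagonalizable, and they are its eigenspaces. The cycles of the
crosspolytopes on $S$ in $X$ are common eigenvectors of the $D_c$ with distinct
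tuples of eigenvalues. Hence they are linearly independent.

If $|S|=k+1$, they also span $Z_S$. Indeed, for distinct $b,c\in S$ the map
$\ell_b\ell_c$ is injective on $Z_S$, and
\[\ell_b\ell_cD_cD_b=\ell_b'\ell_c'=\ell_b\ell_cD_bD_c .\]
So the $D_c$ commute, and $Z_S$ has a basis of common eigenvectors. Such a
vector has a factor $x_v+x_w$ of every color in $S$, so it is a scalar multiple
of the cycle of a crosspolytope in $X$.

\smallskip
\textbf{Propagation.} We show that every crosspolytope $C\subseteq X$ on a set
$S$ with $|S|\ge k$ extends, within $X$, to any further color $c$. First let
$|S|=k$. Crosspolytopes span $Z_{S+c}$ and $\ell_c$ is surjective, so the
crosspolytopes on $S$ that extend already span $Z_S$. By linear independence
there are no others.

In general, choose for every $k$-subset $U\subseteq S$ a pair
$P_U\subseteq V_c$ with $C_U*P_U\subseteq X$. If $|U\cap U'|=k-1$, the cycles
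of $C_{U\cap U'}*P_U$ and $C_{U\cap U'}*P_{U'}$ have proportional images under
$\ell_c$. By \eqref{eq:rank}, $P_U=P_{U'}$. Any two $k$-subsets are joined by a
sequence of such exchanges, so all the $P_U$ equal one pair $P$. Every face of
$C*P$ with at most $k$ vertices lies in some $C_U*P$. Hence
$C*P\subseteq X$.

\smallskip
\textbf{Conclusion.} Let $|U|=k$. The crosspolytopes on $U$ in $X$ give a basis
of $Z_U$, and each of them is a restriction $(C_j)_U$. Now $\ell_c$ sends
$[(C_j)_{S+c}]$ to a nonzero multiple of $[(C_j)_S]$. As
$\prod_{c\notin U}\ell_c$ is injective on $Z_{[d]}$, different $j$ give
different restrictions. This proves the lemma for $k$ colors. Injectivity in
\eqref{eq:rank} carries it to larger sets, bijectivity to sets of size $k-1$,
and surjectivity to smaller ones.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:eq}}]
Claim (C) holds by construction. Put $C_0=\Delta$.

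\smallskip
\textbf{Small faces.} By Lemma~\ref{lem:basis} there is a unique expansion
$[\Delta]=\sum_{j\ge1}\alpha_j[C_j]$. All these cycles are defined over $\F$,
so $\alpha_j\in\F$. For a face $\sigma$ of $X$ with color set
$[d]\setminus S$, we get
\begin{equation}\label{eq:link}
\partial_\sigma[\Delta]=\sum_{j\ge1:\ \sigma\in C_j}\alpha_j[(C_j)_S].
\end{equation}
For $|S|=k$ these cycles span $Z_S$ by \eqref{eq:span}, so no $\alpha_j$
vanishes. Thus
\begin{equation}\label{eq:sum}
[C_0]+[C_1]+\dots+[C_N]=0.
\end{equation}
If $\sigma\in C_j$ for some $j\ge1$ and $|\sigma|\le d-k+1$, then $|S|\ge k-1$.
The right-hand side of \eqref{eq:link} is then a nonempty sum of independent
vectors, so $\sigma\in\Delta$. This is (B).

\smallskip
\textbf{Freeness.} Consider the restriction map of graded $K[\theta]$-modules
\[M=K[X]\ \longrightarrow\ W=\bigoplus_{j=0}^NK[C_j].\]
The module $W$ is free by (F2). Modulo $\theta$ the map is injective: by
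\eqref{eq:dual} its transpose consists of the maps
$\bigoplus_jZ_S(C_j)\to Z_S$, which are onto by Lemma~\ref{lem:basis}. Lift a
homogeneous basis of $M/\theta M$ to $M$. By Nakayama's lemma, the lifts
generate $M$ and their images are part of a basis of $W$. So $M$ is free, it
embeds in $W$, and $W=M\oplus M'$ with $M'$ free. In particular $X$ is
Cohen--Macaulay and $X=\bigcup_{j=0}^NC_j$.

Now let $\Sigma=\bigcup_{j=0}^No_j*C_j$, where $o_0$ is one more vertex of
color $d+1$, and let $s=\sum_jx_{o_j}$. Restriction to the cones embeds
$K[\Sigma]$ in $\bigoplus_jK[o_j*C_j]=W[s]$. The monomials without an apex
span $M$, and the others span $sW[s]$. Hence
\[K[\Sigma]\ \cong\ M\oplus sW[s]\ =\ M[s]\oplus sM'[s]\]
is free over $K[\theta,s]$, and $\Sigma$ is Cohen--Macaulay.

\smallskip
\textbf{Counting facets.} By (B), the complexes $X=\bigcup_jC_j$ and $\Delta$
have the same faces with at most $d-k+1$ vertices. Of two complementary color
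sets, one has at most $d/2\le d-k$ elements and the other at least $d/2\ge k$.
So \eqref{eq:flag} and Lemma~\ref{lem:basis} give
$\dim Z_S+\dim Z_{[d]\setminus S}=h_S+N$ for all $S$. Sum over $S$, and write
$f$ for the number of facets. By (F2) and \eqref{eq:dual},
\[2f(X)=f(\Delta)+2^dN=\sum_{j=0}^Nf(C_j).\]
On the other hand, by \eqref{eq:sum} each facet of $X$ lies in a positive even
number of the $C_j$. Hence it lies in exactly two.

The ridges of $\Sigma$ are the facets of $X$ and the cones over the ridges of
the $C_j$. So each lies in exactly two facets of $\Sigma$. Every link in
$\Sigma$ inherits this property, and is Cohen--Macaulay and thus connected
through its ridges. Its top cycles are therefore exactly the multiples of the
sum of its facets. We conclude that $\Sigma$ is a homology $d$-sphere over
$\F$.

By \eqref{eq:sum} we have $\Delta\subseteq\mathcal T$, so $\mathcal T$ is
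obtained from $\Sigma$ by deleting the vertex $o_0$, whose link is $\Delta$.
The deletion does not change the link of a face $\sigma\notin\Delta$. For
$\sigma\in\Delta$ it removes $o_0$ from $L=\Lk_\sigma\Sigma$. The result is
acyclic, because the image of $[L]$ generates the one-dimensional space
$H_*(L,L-o_0)\cong\widetilde H_{*-1}(\Lk_\sigma\Delta)$. This proves (A) over
$\F$. Rational Betti numbers are at most those over $\F$ and have the same
alternating sum, so (A) holds over $\mathbb Q$ as well.
\end{proof}

\begin{rem}
We use one center for each crosspolytope, whereas \cite[\S9]{Adi} introduces
at most one center for each pair of equally colored vertices and then makes
identifications. This change is necessary, since a pair can be antipodal in
several crosspolytopes. For example, let $\Delta$ be the suspension of the
balanced connected sum of two boundaries of $5$-dimensional crosspolytopes.
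Then $d=6$ and $h(\Delta)=(1,11,30,40,30,11,1)$, so equality holds for $k=3$.
The two poles have the same link. A single center assigned to them would be
joined to all of $\Delta$, contradicting (C).
\end{rem}

\begin{thebibliography}{99}

\bibitem{Adi} K.~Adiprasito, \emph{Toric chordality}, J. Math. Pures Appl.
\textbf{108} (2017), 783--807; arXiv:1503.06640.

\bibitem{AKOPP} K.~Adiprasito, E.~Katz, R.~Oba, S.~A. Papadakis and
V.~Petrotou, \emph{Frobenius identities for the volume map on Cohen--Macaulay
rings}, arXiv:2605.02479.

\bibitem{APPS} K.~Adiprasito, S.~A. Papadakis, V.~Petrotou and J.~Steinmeyer,
\emph{Beyond positivity in Ehrhart theory}, arXiv:2210.10734.

\bibitem{BS} D.~Bayer and M.~Stillman, \emph{A criterion for detecting
$m$-regularity}, Invent. Math. \textbf{87} (1987), 1--11.

\bibitem{GKN} M.~Goff, S.~Klee and I.~Novik, \emph{Balanced complexes and
complexes without large missing faces}, arXiv:0907.1669.

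\bibitem{Green} M.~Green, \emph{Generic initial ideals}, in: Six lectures on
commutative algebra, Birkh\"auser, 1998, 119--186.

\bibitem{Har} D.~K. Harrison, \emph{A Grothendieck ring of higher degree
forms}, J. Algebra \textbf{35} (1975), 123--138.

\bibitem{JM} M.~Juhnke-Kubitzke and S.~Murai, \emph{Balanced generalized lower
bound inequality for simplicial polytopes}, arXiv:1503.06430.

\bibitem{Katz} E.~Katz, \emph{Anisotropy, the Parseval--Rayleigh identity, and
the $g$-theorem for simplicial spheres}, arXiv:2508.15041.

\bibitem{KN} S.~Klee and I.~Novik, \emph{Lower bound theorems and a generalized
lower bound conjecture for balanced simplicial complexes}, arXiv:1409.5094.

\bibitem{Kle} J.~Kleppe, \emph{Additive splittings of homogeneous polynomials},
arXiv:1307.3532.

\bibitem{LM} M.~Laurent and B.~Mourrain, \emph{A sparse flat extension theorem
for moment matrices}, arXiv:0812.2563.

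\bibitem{LRA} S.~E. Leurgans, R.~T. Ross and R.~B. Abel, \emph{A decomposition
for three-way arrays}, SIAM J. Matrix Anal. Appl. \textbf{14} (1993),
1064--1083.

\bibitem{MN} S.~Murai and E.~Nevo, \emph{On the generalized lower bound
conjecture for polytopes and spheres}, Acta Math. \textbf{210} (2013),
185--202.

\bibitem{Oba} R.~Oba, \emph{Multigraded strong Lefschetz property for balanced
simplicial complexes}, arXiv:2408.17110.

\bibitem{PP} S.~A. Papadakis and V.~Petrotou, \emph{The characteristic 2
anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{Sta} R.~P. Stanley, \emph{Combinatorics and commutative algebra},
second edition, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
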